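\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bh}{\mathbf h}
\newcommand{\dist}{\operatorname{dist}}

\title{Yamabe metrics on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

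\begin{document}
\maketitle

{\footnotesize
\begin{abstract}
\noindent We prove that every conformal class on a compact orbifold of dimension $3\le n\le 24$ contains a metric of constant scalar curvature, provided the points of maximal isotropy form an infinite set. Nothing is assumed about the other singularities, the topology or the metric. More generally, it suffices that two points of maximal isotropy be joined by a path along which the isotropy order is at least half of its maximum. This covers all closed orientable three-orbifolds without polyhedral vertices. No positive mass theorem is used. We show instead that each configuration of bubbles selected by a min-max procedure creates a new non-trivial cycle, and hence another such configuration of higher energy.

\vspace{3ex}
\noindent{\it Key Words:} Singular Yamabe problem, Orbifolds, Blow-up analysis, Min-max methods.
\end{abstract}}

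\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold or orbifold, without boundary and of dimension $n\ge3$. Set
\[
q=\frac{2n}{n-2},\qquad L_g=-\Delta_g+c_nR_g,\qquad c_n=\frac{n-2}{4(n-1)}.
\]
The metric $u^{4/(n-2)}g$ has constant scalar curvature exactly when $u>0$ solves
\begin{equation}\tag{$\mathcal Y$}\label{eq:Y}
L_gu=\lambda\,u^{q-1}
\end{equation}
for some $\lambda\in\R$. We then call it a \emph{Yamabe metric}, whether or not it minimizes the Yamabe quotient. On manifolds such a metric always exists, by the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{LP}). The proof shows that the Yamabe constant $\mathcal Y(M,[g])$ is smaller than that of the sphere, unless $M$ is conformal to it. Aubin \cite{Au} obtained this from the Weyl tensor, and Schoen \cite{Sc} from the positive mass theorem.

On an orbifold, denote by $\Gamma_x$ the isotropy group of $x$, and let
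\[
\fm=\max_{x\in M}|\Gamma_x|,\qquad S=\{x\in M:|\Gamma_x|=\fm\}.
\]
A minimizer exists when $\mathcal Y(M,[g])<\fm^{-2/n}\,\mathcal Y(S^n)$, see \cite{AB,Ak,ACM}. However, the conformal blow-up at a singular point may have negative mass \cite{LeB}, so Schoen's argument is not available. In fact Viaclovsky \cite{Vi} found four-orbifolds with one singular point on which \eqref{eq:Y} has no solution at all.

The positive results require special structure. Freguglia and Malchiodi \cite{FM} proved the strict inequality at conical points with strictly stable Einstein links, using a first-order term in the metric which vanishes for orbifolds. Finite quotients of manifolds lead to the equivariant problem of \cite{HV}, and locally conformally flat orbifolds with isolated singularities are treated in \cite{Wa}. Ju and Viaclovsky \cite{JV} analyzed blow-up at isolated singularities in dimension four. The closest result to ours is due to Freguglia, Malchiodi and Malizia \cite{FMM}, who found Yamabe metrics on four-manifolds with at least two conical points, all of type $\Z_2$. Their mountain-pass level is kept below the energy of two bubbles by a positive mass theorem at regular points. They point out that other dimensions, other groups and non-isolated singularities call for new methods, since several bubbles of different kinds can then form.

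We deal here with any number of bubbles, on singular sets of arbitrary structure. Our main result is the following.

\begin{theorem}\label{t:main}
Let $M$ be a compact connected orbifold of dimension $3\le n\le24$. Suppose that $S$ is infinite or, more generally, that two distinct points of $S$ are joined by a path along which $|\Gamma_x|\ge\fm/2$. Then every conformal class on $M$ contains a smooth orbifold metric of constant scalar curvature.
\end{theorem}

\begin{corollary}\label{c:main}
Every conformal class contains a Yamabe metric on the following compact connected orbifolds:
\begin{enumerate}
\item[(a)] those of dimension $3\le n\le24$ with no zero-dimensional stratum;
\item[(b)] the orientable three-orbifolds in which some point of $S$ has cyclic or dihedral isotropy, in particular those without tetrahedral, octahedral or icosahedral vertices.
\end{enumerate}
\end{corollary}

When $S$ is finite, non-existence forces a condition involving all of its points. It is expressed through a matrix $\cM$ defined in Subsection \ref{ss:matrix}. For $n\le5$, the entries of $-\cM$ are positive multiples of the masses at the points and of the values of the Green's function between them.

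\begin{theorem}\label{t:finite}
Let $3\le n\le24$, and suppose that $[g]$ contains no Yamabe metric. Then $S$ is finite, the Weyl tensor and its derivatives up to order $(n-6)/2$ vanish on $S$, and the matrix $\cM$ of the points of $S$ is positive semi-definite.
\end{theorem}

\begin{remark}
(a) By the examples in \cite{Vi}, Theorem \ref{t:main} fails if no assumption is made on $S$.

(b) Corollary \ref{c:main}\,(a) includes edge-cone orbifolds with arbitrary angles $2\pi/m_1,\dots,2\pi/m_l$ along disjoint submanifolds of codimension two. The orbifold need not be covered by a manifold. For $\fm=2$ and $n=4$, Theorem \ref{t:main} recovers the result of \cite{FMM} in the case of orbifold metrics.

(c) The bound $n\le24$ enters only through the blow-up estimates of Khuri, Marques and Schoen \cite{KMS}, which fail in higher dimensions \cite{BM}. We do not know whether Theorem \ref{t:main} holds for $n\ge25$.
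\end{remark}

We now describe the proof. If \eqref{eq:Y} has no solution, the solutions of the subcritical equations blow up, at energy levels which are sums of numbers $1/|\Gamma_x|$. The barycenter method of Bahri and Coron \cite{BC}, applied to the Yamabe problem in \cite{Ba,BB}, propagates a homology class from $k$ to $k+1$ bubbles of one kind. On an orbifold, bubbles on other strata produce intermediate levels, where that class may be destroyed. We make no attempt to prevent this. We show that whichever configuration destroys a class gives birth to a new one. Since only finitely many levels occur, this is a contradiction.

There are three steps. First, Struwe's monotonicity trick \cite{St} selects subcritical solutions whose energy approaches the limit level from above, up to a very small error. Second, from any such sequence we build a barrier, namely a set of finite codimension on which the Yamabe quotient stays strictly above that level. The difficult case is the one in which $\cM$ has a kernel. Then no expansion determines the sign of the energy, and we compare directly with the subcritical solution. Third, we link the barrier with a cycle of weighted barycenters, a space of the kind used for singular Liouville equations in \cite{CM}. The hypothesis on $S$ is needed only to close up this cycle.

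The paper is organized as follows. Section \ref{s:prel} contains notation and the blow-up analysis. In Section \ref{s:exp} we expand the Yamabe quotient and construct the barrier. The cycle is built in Section \ref{s:cycles}, and the main results are proved in Section \ref{s:proof}.

\section{Some preliminary facts}\label{s:prel}

\subsection{Orbifolds, bubbles and frames}

Orbifolds are effective, and reflections are allowed in the isotropy groups. Functions in a chart are identified with their invariant lifts. We set $\theta(x)=1/|\Gamma_x|$. The \emph{strata} are the finitely many connected components of the level sets of $\theta$. Near $x$, the stratum of $x$ is the fixed set of $\Gamma_x$, and all isotropy groups are subgroups of $\Gamma_x$. Hence, for every stratum $\Sigma$,
\begin{equation}\label{eq:half}
\theta\le\tfrac12\,\theta(\Sigma)\qquad\text{on }\overline\Sigma\setminus\Sigma .
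\end{equation}

If $\mathcal Y(M,[g])\le0$ there is a minimizer \cite{ACM}, which is smooth in the charts. From now on we assume $\mathcal Y(M,[g])>0$. We write $L=L_g$, $E(u,v)=\int_M uLv$ and $E(u)=E(u,u)$. On $H^1(M)$ we use the norm $\|u\|=E(u)^{1/2}$, with dual norm $\|\cdot\|_*$. Let
\[
U(y)=\Big(\frac{\sqrt{n(n-2)}}{1+|y|^2}\Big)^{\frac{n-2}2},\qquad U_s(y)=s^{-\frac{n-2}2}U(y/s),\qquad \beta=\int_{\R^n}U^q,
\]
so that $-\Delta U_s=U_s^{q-1}$. We normalize the Yamabe quotient as
\[
J(u)=\beta^{-1}\big(E(u)/\|u\|_q^2\big)^{n/2}.
\]
A bubble concentrating at $x$ then has energy $\theta(x)$.

A \emph{frame} consists of distinct points $x_1,\dots,x_k$, a metric in the conformal class, and disjoint charts $B_i=\{|y|<r_0\}/\Gamma_{x_i}$ centered at these points. The metric is obtained by taking conformal normal coordinates of order $2n$ at $x_i$ \cite{LP} and multiplying by $(\det g)^{-1/n}$. This construction is equivariant, and it depends smoothly on $x_i$ within its stratum. In $B_i$, with $r=|y|$, the metric is $\exp(h)$, where
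\[
\operatorname{tr}h=0,\qquad h=O(r^2),\qquad h(y)y=O(r^{2n+1}).
\]
We set $\theta_i=\theta(x_i)$ and $\Theta=\sum_i\theta_i$, and we denote by $V_i\subset\R^n$ the fixed space of $\Gamma_{x_i}$. We fix a radial cut-off $\chi$, equal to $1$ for $r\le r_0/2$ and supported in $\{r<r_0\}$.

Let $d=\lfloor(n-2)/2\rfloor$, and let $\bh_i=\sum_{2\le|\alpha|\le d}h_\alpha y^\alpha$ be the Taylor polynomial of $h$ at $x_i$. It vanishes exactly when the Weyl tensor and its derivatives up to order $d-2$ vanish at $x_i$. For $n\le5$ it is always zero. Put
\[
\eta(r)=r^{d+1}+\sum_\alpha|h_\alpha|r^{|\alpha|},\qquad
H_i(\eps)^2=\sum_\alpha|h_\alpha|^2\eps^{2|\alpha|+2-n}|\log\eps|^{\iota_\alpha},
\]
where $\iota_\alpha=1$ if $2|\alpha|=n-2$, and $\iota_\alpha=0$ otherwise.

For $\varphi=U_s$ or $\varphi=r^{2-n}$ we have
\begin{equation}\label{eq:radial}
L\varphi=-\Delta_{\R^n}\varphi+\cV\varphi,\qquad\cV=c_nR+O(r^{2n-2}).
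\end{equation}
The scalar curvature expands into terms linear and quadratic in $h$:
\begin{equation}\label{eq:R}
R=R_1[h]+R_2[h]+O(r^{-2}\eta^3),\qquad |R_j[h]|\le Cr^{-2}\eta^j .
\end{equation}
By the divergence theorem, the spherical means of $R_1[h]=\partial_a\partial_bh_{ab}$ are $O(r^{2n-2})$, and those of $R_1[\chi\bh_i]$ vanish.

\subsection{The interaction matrix}\label{ss:matrix}

Consider a frame in which all the $\bh_i$ vanish. Let $\psi_i=U(0)\chi r^{2-n}$ on $B_i$, and let $F_i=L\psi_i$ away from $x_i$. By \eqref{eq:radial} and \eqref{eq:R}, $F_i=O(r^{d+1-n})$, and its spherical means are $O(r^{2d+2-n})$. Thus $F_i\in H^{-1}$ by Hardy's inequality, and $a_i=\lim_{\rho\to0}\int_{r>\rho}\psi_iF_i$ exists. For $\ell\in\R^k$ and $\phi\in H^1(M)$ set $F_\ell=\sum_i\ell_iF_i$ and
\[
\cE(\ell,\phi)=\sum_ia_i\ell_i^2+2\int_MF_\ell\,\phi+E(\phi).
\]
We define the symmetric matrix $\cM$ by
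\[
\ell^T\cM\ell=\min_\phi\cE(\ell,\phi).
\]
The minimizer is $\phi_\ell=-L^{-1}F_\ell$. The function $G_i=\psi_i-L^{-1}F_i$ is the positive Green's function with pole $x_i$, and we put $G_\ell=\sum_i\ell_iG_i$. In the chart at $x_i$, let
\[
P(\rho,w)=\int_{|y|=\rho}\Big(\frac{n-2}2\,w\,\partial_rw-\frac\rho2|\nabla w|^2+\rho\,(\partial_rw)^2\Big).
\]

\begin{lemma}\label{l:matrix}
For $i\ne j$ the entry $\cM_{ij}$ is a negative multiple of $G_j(x_i)$. Moreover, along some sequence $\rho\to0$,
\[
\theta_iP(\rho,G_\ell)\to\tfrac{n-2}2\,\ell_i(\cM\ell)_i .
\]
\end{lemma}

\begin{proof}
Near $x_i$ we have $G_\ell=\ell_i\psi_i+\phi_\ell$. Let $\bar\phi(\rho)$ be the spherical mean of $\phi_\ell$, and put $I(\rho)=U(0)|S^{n-1}|\big((n-2)\bar\phi+\rho\bar\phi'\big)$. Since $\phi_\ell\in H^1$, Hardy's inequality gives a sequence $\rho\to0$ along which $\int_{|y|=\rho}(\rho|\nabla\phi_\ell|^2+\rho^{-1}\phi_\ell^2)\to0$. Along it, Green's formula gives
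\[
(\cM\ell)_i=\lim\int_{r>\rho}G_\ell F_i=-\theta_i\lim I(\rho).
\]
The first claim is the case $G_\ell=G_j$. Since $P(\rho,r^{2-n})=0$, expanding the quadratic form $P$ gives $P(\rho,G_\ell)=-\frac{n-2}2\ell_iI(\rho)+o(1)$, which proves the second.
\end{proof}

For any vector $b$ with positive entries we obtain the identity
\begin{equation}\label{eq:perron}
\ell^T\cM\ell=\sum_i\frac{(\cM b)_i}{b_i}\,\ell_i^2+\sum_{i<j}|\cM_{ij}|\,b_ib_j\Big(\frac{\ell_i}{b_i}-\frac{\ell_j}{b_j}\Big)^2 .
\end{equation}

\subsection{Blow-up of subcritical solutions}

Sequences are indexed by $\nu$, which is usually omitted, and we pass to subsequences without mention. A \emph{sequence of frames} always converges smoothly to a limit frame, with each $x_i$ staying in one stratum. It comes with scales $\eps\to0$, and we write
\[
\Lambda=\eps^{\frac{n-2}2},\qquad H=\max_iH_i(\eps).
\]
We call it \emph{tame} if $H$ is bounded, and \emph{flat} if $H\to0$. In both cases $\bh_i\to0$, and the objects of Subsection \ref{ss:matrix} refer to the limit frame. For $s=(s_1,\dots,s_k)$ we set
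\[
W_s=\sum_i\chi U_{s_i},\qquad\Omega_s=\sum_i\chi U_{s_i}^{q-1},
\]
where the $i$-th term is supported in $B_i$.

We use the following local results from \cite[Sections 2 and 8, Theorems 6.1 and 7.1]{KMS}. For the lower dimensions see also \cite{LZ,Ma}.

\begin{theorem}[\cite{KMS}]\label{t:KMS}
Let $3\le n\le24$. On a ball, let $u>0$ solve $Lu=f^{-\tau}u^{q-1-\tau}$, where $0\le\tau\to0$, and the metrics and the functions $f$ converge smoothly, the latter to a positive limit. Let $x$ be local maxima converging to an interior point, with $u(x)\to\infty$ and $u\le C\dist(\cdot,x)^{-2/(q-2-\tau)}$ on a fixed neighborhood. Take conformal normal coordinates at $x$, and define $\eps$ by $U_\eps(0)=u(x)$. Then:
\begin{enumerate}
\item[(i)] $\eps^\tau\to1$, $\eps^{\frac{n-2}2}u(\eps\,\cdot)\to U$ in $C^2_{loc}$, and $u\le CU_\eps$ on a fixed ball;
\item[(ii)] $\sum_\alpha|h_\alpha|^2\eps^{2|\alpha|}|\log\eps|^{\iota_\alpha}\le C\eps^{n-2}$;
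\item[(iii)] if $u(x)u\to w$ away from the origin, then $\liminf_{\rho\to0}P(\rho,w)\ge0$.
\end{enumerate}
\end{theorem}

Our last adjustment of the metric, by a factor $1+O(r^{2n})$, affects none of these conclusions. A \emph{blow-up sequence} is a sequence of positive solutions of $L_gu=u^{q-1-\tau}$ on $M$ with $0<\tau\to0$ and $\sup u\to\infty$.

\begin{proposition}\label{p:blowup}
Let $3\le n\le 24$. A blow-up sequence has an associated tame sequence of frames with the following properties. After the conformal change and multiplication by constants,
\begin{equation}\label{eq:u}
Lu=\big(fu/u(x_1)\big)^{-\tau}u^{q-1},\qquad u(x_i)=U_{\eps_i}(0),\qquad\nabla u(x_i)=0,
\end{equation}
where $\eps=\eps_1$ and the functions $f$ converge smoothly to a positive limit. With $W=W_{(\eps_1,\dots,\eps_k)}$, we have
\[
\eps^\tau\to1,\qquad\eps_i^{\frac{n-2}2}/\Lambda\to b_i>0,\qquad u\le C(W+\Lambda),\qquad\|u-W\|\to0,
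\]
and $\|Lu-u^{q-1}\|_*\le C\tau$. In particular $J(u)\to\Theta$. Finally, $(\cM b)_i\ge0$ for every $i$.
\end{proposition}

\begin{proof}
Call a high local maximum of $u$ a \emph{peak} if, in a chart, the rescaled solution is $C^2$-close to the standard bubble on a large ball. This notion is invariant under the local groups. The selection argument in \cite[Section 8]{KMS} uses only local rescalings and the Liouville theorem of \cite{CGS}. It shows that there are finitely many peaks, and that $u\le C\dist(\cdot,\text{peaks})^{-2/(q-2-\tau)}$.

Consider the least distance between two distinct lifts of peaks to a chart, allowing two lifts of the same point. Suppose it tends to zero, and rescale it to one. We obtain solutions on balls exhausting $\R^n$, with metrics tending to the flat one and with peaks at mutual distance at least one. This local situation is the one excluded in \cite[Section 8]{KMS}: the normalized solutions converge to a positive harmonic function with at least two poles, against Theorem \ref{t:KMS}\,(iii). So the lifted peaks are uniformly separated. In particular their number is bounded, and each of them is fixed by the isotropy group of its limit.

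Theorem \ref{t:KMS} applies at each peak whose height diverges. By (i) and Harnack's inequality, $u\to0$ away from these, so there are no other peaks. By (i) and Green's representation, $u$ is comparable to $1/u(x_i)$ on $\partial B_i$. Harnack's inequality then shows that the $\eps_i$ are comparable and that $u\le C(W+\Lambda)$. Tameness is (ii). The bound on $Lu-u^{q-1}$ follows from $|z^{-\tau}-1|\le C\tau z^{-\delta}$ for $0<z\le C$, with $\delta>0$ small. We have $\|u-W\|_q\to0$ by (i), and the equation gives $\|u-W\|\to0$.

Passing to the limit in the equation, we find $u/\Lambda\to G_b$ away from the points. Then (iii) and Lemma \ref{l:matrix} give $(\cM b)_i\ge0$.
\end{proof}

\section{Expansion of the Yamabe quotient}\label{s:exp}

\subsection{Sums of bubbles}

In this subsection we consider a tame sequence of frames and scales $s_i\le C\eps$ with $s_i^{(n-2)/2}/\Lambda\to\ell_i\ge0$. We put $\kappa_i=\chi\bh_i$.

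\begin{lemma}\label{l:ansatz}
We have $LW_s=\Omega_s+\Lambda F^\nu$, and
\begin{align*}
F^\nu&=F_\ell+\frac{c_n}\Lambda\sum_iR_1[\kappa_i]U_{s_i}+o(1)\qquad\text{in }H^{-1},\\
E(W_s)&=\Theta\beta+\Lambda^2\sum_ia_i\ell_i^2+c_n\sum_i\theta_i\int_{\R^n}R_2[\kappa_i]U_{s_i}^2+o(\Lambda^2).
\end{align*}
The terms containing $\kappa_i$ are $O(H)$ and $O(\Lambda^2H^2)$, respectively.
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{eq:int}
\int_{r<\rho}r^{-2}\eta^2U_{s_i}^2\le C\Lambda^2(H^2+\rho),\qquad\int_{r<\rho}r^{2d}U_{s_i}^2\le C\rho\Lambda^2,
\end{equation}
where the summand $\rho$ in the first bound comes only from the term $r^{d+1}$ of $\eta$. Hardy's inequality gives $\|F\|_*\le C\|rF\|_2$ for $F$ supported in $B_i$, and the last assertion follows.

On $\{r<\rho\}$, by \eqref{eq:radial} and \eqref{eq:R}, we have $|\cV-c_nR_1[\kappa_i]|\le C(r^{d-1}+\rho r^{-2}\eta)$. The spherical means of $\cV-c_nR_2[\kappa_i]$ are $O(r^{d-1}\eta+\rho r^{-2}\eta^2)$. By \eqref{eq:int}, these balls contribute $O(\rho^{1/2})$ to the first error and $O(\rho^{1/2}\Lambda^2)$ to the second. Outside them, $W_s/\Lambda\to\sum_i\ell_i\psi_i$ and $\kappa_i\to0$ smoothly. Let $\nu\to\infty$ and then $\rho\to0$.
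\end{proof}

Define
\[
A(v)=E(v)-(q-1)\int W_s^{q-2}v^2,\qquad\cJ(v)=E(W_s)-\Theta\beta+2\Lambda\int F^\nu v+A(v).
\]
For $w=W_s+v\ge0$ with $\|v\|_q\le1$, Taylor's formula gives, with $q_*=\min(q,3)>2$,
\begin{equation}\label{eq:taylor}
E(w)-\frac2q\int w^q-\frac2n\Theta\beta=\cJ(v)+O\big(\eps^n+\eps^{\frac{n+2}2}\|v\|+\|v\|_q^{q_*}\big).
\end{equation}
Let $X=(X_0,X')=(1-|y|^2,\,2y)/(1+|y|^2)$, and set
\[
\mu_0(v)=\sum_i\Big|\int_{B_i}U_{s_i}^{q-1}v\Big|,\qquad\mu_1(v)=\sum_i\Big|\int_{|y|<r_0}X(y/s_i)\,U_{s_i}^{q-1}v\,dy\Big|,
\]
where the second integral is computed on the lift of $B_i$.

\begin{lemma}\label{l:coercive}
For large $\nu$ we have $A(v)\ge c\|v\|^2-C\mu_0(v)^2-C\mu_1(v)^2$. Moreover $A(v)\ge-C\mu_0(v)^2-o(\|v\|^2)$.
\end{lemma}

\begin{proof}
Take a sequence with $\|v\|=1$, and let $z_i$ be the weak limit of its rescaling at $x_i$. Then $\int W_s^{q-2}v^2\to\sum_i\theta_i\int U^{q-2}z_i^2$ and $\liminf E(v)\ge\sum_i\theta_i\int|\nabla z_i|^2$. By stereographic projection, the first two eigenvalues of $-\Delta z=\lambda U^{q-2}z$ are $1$ and $q-1$, with eigenfunctions $U$ and the components of $XU$. The next eigenvalue is strictly larger. Both claims follow.
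\end{proof}

Let $\cP$ be the cone of non-negative, non-zero functions in $H^1(M)$, and let $\hat w$ be the multiple of $w\in\cP$ with $\int\hat w^q=\Theta\beta$. If $w$ does not vanish identically on any $B_i$, we define its \emph{scales} $s_i(w)$ by
\[
\int_{B_i}X_0\big(y/s_i(w)\big)\,w^q=0 .
\]
They are well defined and continuous, because $X_0(y/s)$ increases strictly from $-1$ to $1$ with $s$. We define the \emph{weights} and \emph{centers} by
\[
m_i(w)=\frac{\int_{B_i}w^q}{\sum_j\int_{B_j}w^q},\qquad
\xi_i(w)=\frac{\int_{|y|<r_0}X'(y/s_i(w))\,w^q\,dy}{\int_{|y|<r_0}w^q\,dy}\in V_i .
\]
The map $\cC=(m_i,\xi_i)_i$ takes values in an affine space of dimension
\[
N=k-1+\sum_i\dim V_i .
\]
We put $\cC_0=(\theta_i/\Theta,0)_i$.

\begin{lemma}\label{l:lower}
There is $\delta_0>0$ with the following property. Suppose that the frames are flat, that $s=s(w)$, and that $v=\hat w-W_s$ satisfies
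\[
\|v\|_q\le\delta_0,\qquad\cC(w)=\cC_0+o(\Lambda),\qquad J(w)\le\Theta+o(\Lambda^2).
\]
Then $\|v\|=O(\Lambda)$ and $\ell^T\cM\ell\le0$.
\end{lemma}

\begin{proof}
Expanding $\hat w^q$ in the definitions of $s_i$, $m_i$ and $\xi_i$ gives
\[
\mu_0(v)+\mu_1(v)\le C\|v\|_q^2+o(\Lambda+\|v\|).
\]
The left-hand side of \eqref{eq:taylor} for $\hat w$ equals $E(\hat w)-\Theta\beta\le o(\Lambda^2)$. For small $\delta_0$, Lemmas \ref{l:ansatz} and \ref{l:coercive} then give $c\|v\|^2\le C\Lambda^2+C\Lambda\|v\|$, so $\|v\|=O(\Lambda)$.

Let $v/\Lambda\rightharpoonup\phi$. Since $\int W_s^{q-2}\phi^2\to0$, Lemma \ref{l:coercive} gives
\[
A(v/\Lambda)=E(\phi)+A(v/\Lambda-\phi)+o(1)\ge E(\phi)-o(1).
\]
Hence $0\ge\liminf\cJ(v)/\Lambda^2\ge\cE(\ell,\phi)\ge\ell^T\cM\ell$.
\end{proof}

We also require $\delta_0<\frac12(\theta_i\beta)^{1/q}$ for all $i$. For small $s^*=(s_1^*,\dots,s_k^*)$ we consider the open subset of $\cP$
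\[
\cO(s^*)=\big\{w:\ s_i(w)<s_i^*\text{ for all }i,\ \ \|\hat w-W_{s(w)}\|_q<\delta_0\big\}.
\]
The maps $s$ and $\cC$ are defined and continuous on its closure in $\cP$.

\subsection{Role of the scales near a subcritical solution}

Let $u$ be as in Proposition \ref{p:blowup}, and write $u=W+v$. For $\sigma\in\R^k$ with $|\sigma|\le1$, let $\varphi_\sigma$ be the time-one map of the vector field which equals $-\sigma_i\chi\,y\cdot\nabla$ on $B_i$. Set
\[
T_\sigma w=(\det D\varphi_\sigma)^{1/q}\,w\circ\varphi_\sigma,\qquad E_\sigma(w)=E(T_\sigma w).
\]
The map $T_\sigma$ preserves $\int_{B_i}|w|^q$ and is the identity outside the $B_i$. On $\{r\le r_0/8\}$ it is the dilation sending $U_s$ to $U_{e^{\sigma_i}s}$.

The form $E_\sigma$ is associated with the conformal Laplacian $L_\sigma$ of a metric which is smooth in $\sigma$, has the same volume form, and equals $\exp(h(e^{\sigma_i}y))$ near $x_i$. The bounds used in Lemma \ref{l:ansatz} persist when we differentiate in $\sigma$. So for each multi-index $j\ne0$,
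\begin{equation}\label{eq:dsigma}
\|\partial_\sigma^jL_\sigma W\|_*\le C_j\Lambda,\qquad|\partial_\sigma^jE_\sigma(W)|\le C_j\Lambda^2 .
\end{equation}
For the same reason, if the frames are flat then $\Lambda^{-1}\partial_\sigma L_\sigma W$ converges in $H^{-1}$, uniformly in $\sigma$.

\begin{lemma}\label{l:structure}
We have $\|v\|=O(\Lambda)$ and $\tau=O(\Lambda^2)$. With $\gamma=2n\beta/q^2$,
\begin{equation}\label{eq:poho}
\partial_{\sigma_i}E_\sigma(u)\big|_{\sigma=0}=(\gamma\theta_i+o(1))\,\tau .
\end{equation}
If the frames are flat, then $v/\Lambda\to\phi_b$ strongly in $H^1$. In that case $s_i(u)/\eps_i\to1$ and $\cC(u)=\cC_0+o(\Lambda)$.
\end{lemma}

\begin{proof}
Write \eqref{eq:u} as $Lu=Ku^{p-1}$ with $p=q-\tau$, and let $Y=\chi\,y\cdot\nabla$ on $B_i$. Integrating by parts, the left-hand side of \eqref{eq:poho} equals
\[
-2\int Ku^{p-1}\Big(Yu+\frac1q\,u\operatorname{div}Y\Big)=2\Big(\frac1p-\frac1q\Big)\int Ku^p\operatorname{div}Y+\frac2p\int u^p\,YK .
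\]
Since $|YK|\le C\tau rK$, this proves \eqref{eq:poho}. Put $t=\Lambda+\|v\|\to0$. Then \eqref{eq:dsigma} gives $\tau\le Ct^2$. Hence
\[
Lv=\mathsf a\,v-\Lambda F^\nu+o(t)\quad\text{in }H^{-1},
\]
where $\mathsf a=(u^{q-1}-W^{q-1})/v$ satisfies $0\le\mathsf a\le C(W+\Lambda)^{q-2}$.

The functions $t^{-1}\eps_i^{(n-2)/2}v(\eps_iy)$ have bounded energy and vanish at $0$ with their gradient. On compact sets they solve linear equations with bounded coefficients and sources $O((\tau+\eta(\eps))/t)$, where $\eta(\eps)\le C\Lambda H+o(\Lambda)$. Suppose that $\Lambda=o(t)$ or that $H\to0$. Then the sources tend to zero, and these functions converge in $C^1_{loc}$ to a finite-energy solution of $-\Delta z=(q-1)U^{q-2}z$. This is a combination of the components of $XU$ which vanishes to first order at $0$, so it is zero. It follows that $\|\mathsf a\,v\|_*=o(t)$, and
\[
v=-\Lambda L^{-1}F^\nu+o(t).
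\]
This is impossible if $\Lambda=o(t)$, so $t=O(\Lambda)$. If $H\to0$, it gives $v/\Lambda\to\phi_b$. Then $\mu_0(v)+\mu_1(v)=o(\Lambda)$, which implies the last claims.
\end{proof}

We call a blow-up sequence \emph{essential} if
\begin{equation}\label{eq:essential}
J(u)\ge\Theta-C\tau^2,
\end{equation}
and we then call $\Theta$ an \emph{essential level}. The next lemma is trivial for $n\le5$. Its proof uses the decomposition of symmetric two-tensors to correct the bubble, an idea due to Brendle \cite{Br} which also appears in \cite{FM}.

\begin{lemma}\label{l:flat}
If $u$ is essential and $\cM b=0$, then the frames are flat.
\end{lemma}

\begin{proof}
We have $\max_{t>0}\big(E(tu)-\frac2q\int(tu)^q\big)=\frac2n\beta J(u)$, and the maximum is attained at $t=1+O(\tau)$. Hence \eqref{eq:essential}, \eqref{eq:taylor} and Lemma \ref{l:structure} give $\cJ(v)\ge-o(\Lambda^2)$. The equation for $u$ gives
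\[
Lv-(q-1)W^{q-2}v+\Lambda F^\nu=o(\Lambda)\quad\text{in }H^{-1}.
\]
Testing it with $\chi U_{\eps_i}$ we get $\mu_0(v)=o(\Lambda)$. If $\|v'\|=O(\Lambda)$ and $\mu_0(v')=o(\Lambda)$, Lemma \ref{l:coercive} therefore yields
\begin{equation}\label{eq:vprime}
\cJ(v')=\cJ(v)+A(v'-v)+o(\Lambda^2)\ge-o(\Lambda^2).
\end{equation}

We now choose $v'$. Fix $i$, and regard $\kappa=\kappa_i$ as a trace-free endomorphism field on the round sphere $g_S=U_{\eps_i}^{4/(n-2)}dy^2$. By \eqref{eq:int}, its $H^1$-norm there is $O(\Lambda)$. Decompose
\[
\kappa=\kappa^{tt}+\mathcal L_Zg_S-\tfrac2n(\operatorname{div}Z)g_S,
\]
with $\kappa^{tt}$ transverse-traceless and $Z$ orthogonal to the conformal Killing fields. The field $Z$ is unique, hence $\Gamma_{x_i}$-invariant. Let $z_i=\frac{n-2}{2n}U_{\eps_i}\operatorname{div}Z$. Then $\|\nabla z_i\|_2=O(\Lambda)$ and $\int U_{\eps_i}^{q-1}z_i=0$.

The metrics $(U_{\eps_i}+tz_i)^{4/(n-2)}\exp(t\kappa)$ have first variation $\kappa^{tt}+\mathcal L_Zg_S$ at $t=0$. Their scalar curvature is thus constant to first order, that is,
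\begin{equation}\label{eq:z}
-\Delta z_i-(q-1)U_{\eps_i}^{q-2}z_i=-c_nR_1[\kappa]U_{\eps_i}.
\end{equation}
The second variation of the Einstein--Hilbert functional at the round sphere \cite[Chapter 4]{Be} gives
\[
\mathcal S_i:=\int_{\R^n}\Big(c_nR_2[\kappa]U_{\eps_i}^2+2c_nR_1[\kappa]U_{\eps_i}z_i+|\nabla z_i|^2-(q-1)U_{\eps_i}^{q-2}z_i^2\Big)\le-c\,\|\kappa^{tt}\|_{H^1(S^n)}^2 .
\]

The linearized Weyl operator annihilates $\kappa-\kappa^{tt}$. It is injective on the finite-dimensional space of trace-free polynomials $\bh$ of degrees $2,\dots,d$ with $\bh(y)y=0$, see \cite{Br}. Its kernel is closed in $L^2$ of an annulus. By scaling we obtain, for $\rho\le r_0/4$,
\[
\int_{\rho<r<2\rho}|\kappa^{tt}|^2dy\ge c\,\rho^n\sum_\alpha|h_\alpha|^2\rho^{2|\alpha|}.
\]
Hardy's inequality on $S^n$ at the point $y=\infty$ gives
\[
\|\kappa^{tt}\|_{H^1(S^n)}^2\ge c\int(\eps+r)^{-2}U_{\eps_i}^2|\kappa^{tt}|^2dy .
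\]
Summing over dyadic $\rho\in[\eps,r_0/4]$, we find $\mathcal S_i\le-c\Lambda^2H_i(\eps)^2$.

Since $\bh_i\to0$, equation \eqref{eq:z} shows that the weak limit of $z_i/\Lambda$ is harmonic, hence zero. The convergence is strong on compact subsets of $\R^n\setminus\{0\}$. Take $v'=\Lambda\phi_b+\sum_i\chi z_i$. The mixed terms in $\cJ(v')$ are $o(\Lambda^2)$ by weak convergence, so Lemma \ref{l:ansatz} gives
\[
\cJ(v')=\Lambda^2\,b^T\cM b+\sum_i\theta_i\mathcal S_i+o(\Lambda^2)\le-c\Lambda^2H^2+o(\Lambda^2).
\]
By \eqref{eq:vprime}, $H\to0$.
\end{proof}

When $\cM b=0$, the difference $J(u)-\Theta$ may be smaller than any power of $\eps$. We therefore need an estimate whose errors vanish with $\sigma$ and $\tau$.

\begin{lemma}\label{l:exact}
Suppose that $\cM b=0$ and that the frames are flat. Then $\tau=o(\Lambda^2)$. Let $w\in\cP$ and $\sigma\to0$ satisfy
\[
\int w^q=\int u^q,\qquad\cC(w)=\cC(u),\qquad s_i(w)=e^{\sigma_i}s_i(u),\qquad\|w-W_{s(w)}\|\to0 .
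\]
Then, with constants $c,C>0$ independent of $w$ and $\sigma$,
\begin{equation}\label{eq:exact}
E(w)-E(u)\ge\gamma\tau\sum_i\theta_i\sigma_i+c\Lambda^2\sum_{i<j}(\sigma_i-\sigma_j)^2-o\big(\Lambda^2|\sigma|^2+\tau|\sigma|\big)-C\tau^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a quadratic model.} Let $z_\sigma=-L_\sigma^{-1}(L_\sigma-L)u$. Completing the square, we have for every $z\in H^1$
\begin{equation}\label{eq:square}
E_\sigma(u+z)-E(u)-2E(u,z)=\Lambda^2D^\nu(\sigma)+E_\sigma(z-z_\sigma),
\end{equation}
where $\Lambda^2D^\nu(\sigma)=E_\sigma(u)-E(u)-E_\sigma(z_\sigma)$. By \eqref{eq:dsigma} and Lemma \ref{l:structure}, $\|z_\sigma\|\le C\Lambda|\sigma|$, and $D^\nu$ is bounded in $C^3(\{|\sigma|\le1\})$. We claim that
\begin{equation}\label{eq:D}
D^\nu(\sigma)\to\ell(\sigma)^T\cM\ell(\sigma),\qquad\ell_i(\sigma)=e^{\frac{n-2}2\sigma_i}b_i .
\end{equation}

Let $\|z\|\le C\Lambda$ and $s_i=e^{\sigma_i}\eps_i$, and define $\phi'$ by $T_\sigma(u+z)=W_s+\Lambda\phi'$. The function $T_\sigma W-W_s$ is supported in fixed annuli and is $O(\Lambda)$ in $C^1$. So $z/\Lambda\mapsto\phi'$ is an affine isomorphism of $H^1$, bounded together with its inverse. Write $\Omega=\Omega_{(\eps_1,\dots,\eps_k)}$. Since $T_\sigma$ is a dilation near each $x_i$, we have $\Lambda\int\Omega_s\phi'=\int\Omega(v+z)+O(\eps^n)$. Lemmas \ref{l:ansatz} and \ref{l:structure} now give, up to $o(\Lambda^2)$,
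\begin{gather*}
E_\sigma(u+z)=\Theta\beta+2\int\Omega(v+z)+\Lambda^2\cE(\ell(\sigma),\phi'),\\
E(u)=\Theta\beta+2\int\Omega v+\Lambda^2\,b^T\cM b,\qquad E(u,z)=\int\Omega z .
\end{gather*}
Minimizing \eqref{eq:square} over $z$ proves \eqref{eq:D}. By the $C^3$ bound, the convergence holds in $C^2$.

By \eqref{eq:perron}, the limit in \eqref{eq:D} equals $\sum_{i<j}|\cM_{ij}|b_ib_j(e^{\frac{n-2}2\sigma_i}-e^{\frac{n-2}2\sigma_j})^2$. Its gradient at $0$ vanishes, while $\Lambda^2\partial_iD^\nu(0)$ is given by \eqref{eq:poho}. Hence $\tau=o(\Lambda^2)$. By Taylor's formula, $\Lambda^2D^\nu(\sigma)$ is bounded below by the right-hand side of \eqref{eq:exact}.

\emph{Step 2: the nonlinear term.} Write $w=T_\sigma(u+z)$, so that $\|z\|\to0$. Since $\int(u+z)^q=\int u^q$, we have
\[
2E(u,z)=2\int u^{q-1}z+O(\tau\|z\|)=-(q-1)\int W^{q-2}z^2+o(\|z\|^2)+O(\tau\|z\|).
\]
We next use the constraints on $\cC(w)$ and $s(w)$. The integrals of $w^q$ and $u^q$ outside the $B_i$ differ by $o(\|z\|)$. Changing variables by $\varphi_\sigma$ in the integrals defining $s_i$ and $\xi_i$ produces errors only where $r\ge r_0/8$, and they are $O(|\sigma|(\Lambda^q+\|z\|^q))$. So, for $\zeta=1$ and for each component $\zeta$ of $X$,
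\[
\int_{|y|<r_0}\zeta\big(y/s_i(u)\big)\big((u+z)^q-u^q\big)\,dy=o(\|z\|+\Lambda|\sigma|).
\]
Linearizing, we get $\mu_0(z)+\mu_1(z)=o(\|z\|+\Lambda|\sigma|)$.

The functions $z_\sigma/(\Lambda|\sigma|)$ are precompact in $H^1$, by the statement after \eqref{eq:dsigma} and the strong convergence of $v/\Lambda$. Hence $\int W^{q-2}z_\sigma^2=o(\Lambda^2|\sigma|^2)$. Put $z'=z-z_\sigma$. From \eqref{eq:square} and Lemma \ref{l:coercive} we obtain
\begin{align*}
E(w)-E(u)&\ge\Lambda^2D^\nu(\sigma)+A(z')-o\big(\|z'\|^2+\Lambda^2|\sigma|^2\big)-C\tau\big(\|z'\|+\Lambda|\sigma|\big)\\
&\ge\Lambda^2D^\nu(\sigma)-o\big(\Lambda^2|\sigma|^2+\tau|\sigma|\big)-C\tau^2 .
\end{align*}
Together with Step 1, this proves \eqref{eq:exact}.
\end{proof}

\subsection{The barrier}

\begin{proposition}\label{p:barrier}
Let $u$ be an essential blow-up sequence. There are a sequence of frames with the same limit, scales $s^*\to0$ and values $\cC^*\to\cC_0$ such that, for large $\nu$,
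\[
\inf\big\{J(w):\ w\in\partial\cO(s^*),\ \cC(w)=\cC^*\big\}>\Theta .
\]
\end{proposition}

\begin{proof}
\emph{Case 1: $\cM b\ne0$.} By Proposition \ref{p:blowup} and \eqref{eq:perron}, $\cM$ is positive definite. We use the constant sequence equal to the limit frame, which is flat, with $s_i^*=\eps$ and $\cC^*=\cC_0$. Suppose that a sequence $w$ in the above set has $J(w)\le\Theta+\Lambda^3$. Lemma \ref{l:lower} gives $\|\hat w-W_{s(w)}\|\to0$. Since $w\in\partial\cO(s^*)$, we must have $\max_is_i(w)=\eps$. Then $\ell\ne0$ and $\ell^T\cM\ell\le0$, a contradiction.

\emph{Case 2: $\cM b=0$.} We use the frames of $u$, which are flat by Lemma \ref{l:flat}. For a large constant $K$ to be fixed, let
\[
\cC^*=\cC(u),\qquad s_i^*=e^as_i(u),\qquad a=K\tau/\Lambda^2 .
\]
Note that $a\to0$ by Lemma \ref{l:exact}. Suppose that a sequence $w$ in the above set has $J(w)\le\Theta+\tau^2$, and write $s_i(w)=e^{\sigma_i}s_i(u)$. Lemma \ref{l:lower} applies, thanks to Lemma \ref{l:structure}. As before it gives $\max_i\sigma_i=a$. By \eqref{eq:perron} it also shows that $\ell$ is a multiple of $b$. Thus $\ell=b$ and $\sigma\to0$, and Lemma \ref{l:exact} applies to a multiple of $w$.

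Write $\sigma_i=a-\sigma_i'$, so that $\min_i\sigma_i'=0$ and $\sum_{i<j}(\sigma_i-\sigma_j)^2\ge c|\sigma'|^2$. Then
\[
E(w)-E(u)\ge\gamma\Theta\tau a-C\tau|\sigma'|+c\Lambda^2|\sigma'|^2-o(\tau^2/\Lambda^2)\ge\big(\gamma\Theta K-C'-o(1)\big)\frac{\tau^2}{\Lambda^2},
\]
with $C'$ independent of $K$. Fix $K$ with $\gamma\Theta K>C'$. By \eqref{eq:essential},
\[
J(w)\ge\Theta-C\tau^2+c\,\tau^2/\Lambda^2>\Theta+\tau^2
\]
for large $\nu$, a contradiction.
\end{proof}

\section{Cycles of weighted barycenters}\label{s:cycles}

Homology is taken with coefficients in $\Z_2$. Fix a frame. Let $\fB$ be the compact space of finitely supported probability measures $\mu$ on $M$ such that
\[
\sum_{a\in\operatorname{supp}\mu}\theta(a)\le\Theta,
\]
with the weak topology. On $B_i$ we have $\theta\ge\theta_i$, with equality only on $V_i$. Hence a measure in $\fB$ which charges every $B_i$ belongs to
\[
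\cU=\Big\{\sum_{i=1}^kt_i\delta_{a_i}:\ t_i>0,\ \sum_it_i=1,\ a_i\in V_i\cap B_i\Big\}.
\]
So $\cU$ is open in $\fB$, and it is a connected $N$-manifold.

\begin{lemma}\label{l:cycle}
Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] some point $Q\in S$ is not among $x_1,\dots,x_k$;
\item[(B)] two distinct points of $S$ are joined by a path on which $\theta\le2/\fm$.
\end{enumerate}
Then some class in $\widetilde H_N(\fB)$ restricts to the fundamental class of $\cU$.
\end{lemma}

\begin{proof}
Triangulate $M$ so that the closures of the strata are subcomplexes \cite{MP}, and fix $Q\in S$. For a stratum $\Sigma$ of dimension $e\ge1$, the sum of its $e$-simplices is a chain whose boundary lies in $\overline\Sigma\setminus\Sigma$. Attaching an abstract cone over this boundary, we obtain an $e$-cycle $K_\Sigma$. For $e=0$, let $K_\Sigma$ consist of the point $\Sigma$ and an apex. Map $K_\Sigma$ to measures by sending $x\in\overline\Sigma$ to $\delta_x$, sending the apex to $\delta_Q$, and extending linearly on the cone. By \eqref{eq:half} and the minimality of $\theta(Q)$, the sum of $\theta$ over the support of each of these measures is at most $\theta(\Sigma)$.

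If $K$ is an $e$-cycle with $e\ge1$, the space $\mathrm{Bar}_j(K)$ of probability measures on $K$ with at most $j$ atoms carries a cycle of dimension $j(e+1)-1$. Indeed, this space is semi-algebraic. Off $\mathrm{Bar}_{j-1}(K)$ it is locally the product of $j$ copies of $K$ and an open simplex, while $\mathrm{Bar}_{j-1}(K)$ has codimension $e+1\ge2$.

Let $k_\Sigma$ be the number of the $x_i$ lying in $\Sigma$. The join of the spaces $\mathrm{Bar}_{k_\Sigma}(K_\Sigma)$, over the strata with $k_\Sigma\ge1$, carries a reduced $N$-cycle and maps linearly into $\fB$. A point of the join is a convex combination of points of the $K_\Sigma$, which we call \emph{slots}. A slot in $K_\Sigma$ has \emph{budget} $\theta(\Sigma)$, and the total budget is $\Theta$. It suffices to show that the map is a homeomorphism over a neighborhood $\cU'$ of $\frac1k\sum_i\delta_{x_i}$, from a set on which the cycle has multiplicity one. Since measures in $\cU$ use the whole budget, each slot must exhaust its own, and different slots must produce different atoms.

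In case (A), take $Q$ as given, and $\cU'$ so small that its measures do not charge $Q$. By \eqref{eq:half}, each slot then produces one atom in its own stratum. This determines the preimage, and the claim follows.

Suppose now that (B) holds and (A) fails. Then $S$ is finite and contained in $\{x_1,\dots,x_k\}$. We may assume that the path joins $P,P'\in S$ and has no other point in $S$. By \eqref{eq:half}, its interior lies in one stratum $\Sigma_0$, and $\theta(\Sigma_0)=2/\fm$. Take $Q=P$. Let $K_0$ be the circle formed by the path and by the segment of measures from $\delta_{P'}$ to $\delta_P$, with budget $2/\fm$. We delete the two slots of $P$ and $P'$ and add one slot in $K_0$, as follows. If $\dim\Sigma_0\ge2$, we choose the interior of the path to avoid all the $x_i$, and take $K_0$ as a new factor of the join. If $\dim\Sigma_0=1$, we take the path to be the arc $\overline{\Sigma_0}$, and use the factor $\mathrm{Bar}_{k_{\Sigma_0}+1}(K_0)$ in place of that of $\Sigma_0$. Neither the dimension nor the total budget changes.

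By \eqref{eq:half}, a slot which exhausts its budget produces either one atom in its own stratum, or only atoms in $S$. Hence the atoms outside $S$ take up all the slots of their strata, and leave just one slot in $K_0$ and the slots of $S\setminus\{P,P'\}$. The slot in $K_0$ must lie on the segment and produce $P$ and $P'$. Each remaining slot then produces its own point. Again the preimage is determined, and the claim follows.
\end{proof}

We turn measures into functions. Let $\chi_1$ be a non-increasing cut-off, equal to $1$ near $0$, with support much smaller than $r_0$ and than the Lebesgue number of a finite atlas. For $\varrho>0$ set
\[
\mathsf B_a=(\chi_1U_\varrho)(\dist(a,\cdot)),\qquad f_\varrho\Big(\sum_jt_j\delta_{a_j}\Big)=\sum_jt_j\mathsf B_{a_j}.
\]
The map $f_\varrho:\fB\to\cP$ is continuous.

\begin{lemma}\label{l:upper}
As $\varrho\to0$, we have $\max_{\fB}J\circ f_\varrho\le\Theta+o(1)$.
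\end{lemma}

\begin{proof}
In a chart with group $\Gamma$, the function $\mathsf B_a$ is the maximum of $|\Gamma|\theta(a)$ cut-off bubbles, centered at the lifts of $a$. Thus $c\le\int\mathsf B_a^q\le\theta(a)\beta+o(1)$. Each of these bubbles solves $L\varphi=\varphi^{q-1}$ up to an error which is $o(1)$ in $L^{q/(q-1)}$. By Kato's inequality, $L\mathsf B_a\le\mathsf B_a^{q-1}+o(1)$ in the same sense, uniformly in $a$. For $w=\sum_jt_j\mathsf B_{a_j}$ we have
\[
\sum_jt_j\mathsf B_{a_j}^{q-1}\le w\max_j\mathsf B_{a_j}^{q-2}\le w\Big(\sum_j\mathsf B_{a_j}^q\Big)^{2/n}.
\]
H\"older's inequality now gives $E(w)\le\big((\Theta\beta)^{2/n}+o(1)\big)\|w\|_q^2$.
\end{proof}

\begin{proposition}\label{p:link}
Let $u$ be an essential blow-up sequence whose limit frame satisfies (A) or (B). Then there are $\Theta'>\Theta$ and a compact set $Z\subset\cP\cap\{J<\Theta'\}$ carrying a reduced homology class which is non-zero in $\cP\cap\{J<\Theta'\}$.
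\end{proposition}

\begin{proof}
Take the data of Proposition \ref{p:barrier} for a large $\nu$, and write $\cO=\cO(s^*)$. This frame also satisfies (A) or (B), because (A) always holds if $S$ is infinite, and otherwise the points of $S$ are strata. Choose $\Theta'$ strictly between $\Theta$ and the infimum in that proposition, and let $\mathcal X=\cP\cap\{J<\Theta'\}$. Then $\mathcal A=\mathcal X\cap\cO\cap\{\cC=\cC^*\}$ is closed in $\mathcal X$. By excision, $\cC$ defines a homomorphism
\[
H_N(\mathcal X)\to H_N(\mathcal X\cap\cO,\ (\mathcal X\cap\cO)\setminus\mathcal A)\to H_N(\R^N,\R^N\setminus\{\cC^*\})=\Z_2 .
\]
For small $\varrho$, the set $Z=f_\varrho(\fB)$ lies in $\mathcal X$ by Lemma \ref{l:upper}. We show that the image of the class of Lemma \ref{l:cycle} is sent to $1$.

Let $f_\varrho(\mu)\in\overline\cO$. By the choice of $\delta_0$, the measure $\mu$ charges every $B_i$, so $\mu=\sum_it_i\delta_{a_i}\in\cU$, and the $t_i$ are bounded below. Moreover $|a_i|\le C\varrho$. Otherwise $\mathsf B_{a_i}$ would concentrate in a ball of radius $o(|a_i|)$ around $a_i$, where the radial function $W_s$ has negligible $L^q$-norm, against $\|\hat w-W_s\|_q\le\delta_0$. These bounds are uniform in $\nu$ as $\varrho\to0$. Conversely, $f_\varrho(\mu)\in\cO$ for small $\varrho$ when $(t_i,a_i/\varrho)_i$ lies in a fixed neighborhood of $(1/k,0)_i$.

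In the variables $(t_i,a_i'=a_i/\varrho)$, the map $\cC\circ f_\varrho$ converges locally uniformly to
\[
(t_i,a_i')_i\longmapsto\Big(\frac{\theta_it_i^q}{\sum_j\theta_jt_j^q},\ \xi(a_i')\Big)_i .
\]
Here $\xi(a')$ is the center of $U(\cdot-a')$ on $\R^n$. By rotational symmetry and reflection across $a'^\perp$, it is a positive multiple of $a'$. So the limit map takes the value $\cC_0$ only at $(1/k,0)_i$, with local degree one. Since $\cC^*\to\cC_0$, the degree of $\cC\circ f_\varrho$ on $f_\varrho^{-1}(\cO)$ at $\cC^*$ is one, if we take first $\nu$ large and then $\varrho$ small. Modulo $2$, this degree is the value of the homomorphism.
\end{proof}

\section{Proof of the main results}\label{s:proof}

Suppose that $3\le n\le24$ and that \eqref{eq:Y} has no solution. Then every sequence of positive solutions of $L_gu=u^{q-1-\tau}$ with $0<\tau\to0$ is a blow-up sequence. Indeed, $\sup u$ is bounded below by the positivity of $L_g$, so a bounded sequence would converge to a solution of \eqref{eq:Y}.

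\begin{proposition}\label{p:minmax}
There exists an essential level. Moreover, if $Z$ and $\Theta'$ are as in the conclusion of Proposition \ref{p:link}, there exists an essential level $\ge\Theta'$.
\end{proposition}

\begin{proof}
Normalize $g$ to have unit volume. For small $t\ge0$ let $1/p=1/q+t$, so that $\tau=q-p$ is comparable to $t$. On $\{E(u)=1,\ u_+\ne0\}$ consider $\Phi_t(u)=-2\log\|u_+\|_p$. With $\rho_p=u_+^p/\int u_+^p$ we have
\begin{equation}\label{eq:entropy}
\partial_t\Phi_t=2\int\rho_p\log\rho_p\ge0,\qquad\partial_t^2\Phi_t=-2p^3\operatorname{Var}_{\rho_p}(\log u_+).
\end{equation}
For $t>0$ the functional $\Phi_t$ satisfies the Palais--Smale condition, and its critical points are multiples of positive subcritical solutions.

For the first claim, let $\mathcal K$ be the family of all singletons. For the second, normalize $Z$ by $E=1$, and let $\mathcal K$ be the family of compact sets containing $Z$ in which the given class vanishes. It is non-empty because $\cP$ is convex. Put
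\[
\mathsf c(t)=\inf_{K\in\mathcal K}\max_K\Phi_t .
\]
This function is non-decreasing. The map $u\mapsto u_+$ fixes $Z$ and does not increase $E$. So in the second case $\beta^{-1}e^{n\mathsf c(t)/2}\ge\Theta'$, and $\mathsf c(t)>\max_Z\Phi_t$ for small $t$.

Let $\mathsf c$ be differentiable at $t>0$. Take $t_j\downarrow t$, and $K_j\in\mathcal K$ with $\max_{K_j}\Phi_{t_j}\le\mathsf c(t_j)+(t_j-t)^2$. Then $\max_{K_j}\Phi_t\to\mathsf c(t)$. By the quantitative deformation lemma \cite[Lemma 2.3]{Wi}, there are $u_j\in K_j$ with $\Phi_t(u_j)\ge\mathsf c(t)-(t_j-t)^2$ which lie within $o(1)$ of a Palais--Smale sequence. They converge to a critical point $u_t$, and
\begin{equation}\label{eq:struwe}
\Phi_t(u_t)=\mathsf c(t),\qquad(\partial_t\Phi_t)(u_t)=\lim_j\frac{\Phi_{t_j}(u_j)-\Phi_t(u_j)}{t_j-t}\le\mathsf c'(t).
\end{equation}

As $t\to0$ the densities $\rho_p$ of $u_t$ concentrate at finitely many points, by Proposition \ref{p:blowup}. So \eqref{eq:entropy} and \eqref{eq:struwe} give $\mathsf c'(t)\to\infty$, and hence $(\mathsf c(t)-\mathsf c(0^+))/t\to\infty$. If $t\,\mathsf c'(t)>\mathsf c(t)-\mathsf c(0^+)$ held for almost every small $t$, this quotient would be non-decreasing, because the singular part of $d\mathsf c$ is non-negative. That is impossible. Therefore there is a sequence $t\to0$ along which
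\[
\mathsf c(t)-t\,\mathsf c'(t)\ge\mathsf c(0^+).
\]

Apply Proposition \ref{p:blowup} to the corresponding $u_t$, and let $u$ denote them in the normalization of that proposition. The bounds $u\le C(W+\Lambda)$ and $\eps^\tau\to1$ give $\int(\log\Lambda u)^2\rho_{p'}\le C$ for $p\le p'\le q$. So the variances in \eqref{eq:entropy} are bounded, and Taylor's formula gives
\[
\Phi_0(u_t)\ge\mathsf c(t)-t\,\mathsf c'(t)-Ct^2\ge\mathsf c(0^+)-Ct^2 .
\]
Also $\Phi_0(u_t)\le\mathsf c(t)\to\mathsf c(0^+)$. Since $J=\beta^{-1}e^{n\Phi_0/2}$ on positive functions, we conclude that $\Theta=\beta^{-1}e^{n\mathsf c(0^+)/2}$ and that \eqref{eq:essential} holds.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:finite}]
Suppose that $[g]$ contains no Yamabe metric. Essential levels are sums of finitely many values of $\theta$, so they form a discrete set. They are bounded, since otherwise a diagonal argument would give a blow-up sequence with $J(u)\to\infty$, against Proposition \ref{p:blowup}. By Proposition \ref{p:minmax} there is thus a largest essential level. Take an essential sequence at this level.

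If its limit frame satisfied (A) or (B), Propositions \ref{p:link} and \ref{p:minmax} would give a higher essential level. So both conditions fail. The failure of (A) means that $S\subset\{x_1,\dots,x_k\}$, and in particular $S$ is finite. Together with the failure of (B), this proves Theorem \ref{t:main}.

By Proposition \ref{p:blowup}, all the $\bh_i$ vanish in the limit frame, and $\cM$ is positive semi-definite by \eqref{eq:perron}. The matrix of the points of $S$ is a principal submatrix of $\cM$, which proves Theorem \ref{t:finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
The set $S$ is a union of strata, so it is infinite in case (a). It is also infinite in case (b) if some point of $S$ has cyclic isotropy.

Otherwise, let $P\in S$ have dihedral isotropy of order $\fm=2j$. The singular set is a graph, and an odd number of edge-ends of order $j$ meet at $P$: one if $j\ge3$, and three if $j=2$. So some edge of order $j$ joins $P$ to a different vertex $P'$. By \eqref{eq:half}, $|\Gamma_{P'}|\ge2j$, so $P'\in S$ and Theorem \ref{t:main} applies.
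\end{proof}

\end{document}
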